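\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\APX}{\textsf{APX}}
\newcommand{\med}{\mathsf{med}}
\newcommand{\clo}{\mathsf{clo}}
\newcommand{\LBc}{\mathsf{LB}_{\mathsf{clo}}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{.92\textwidth}
\textsc{#1}\\[2pt]\textbf{Instance:} #2\\\textbf{Question:} #3
\end{minipage}}\end{center}}

\title{A Short Proof that \textsc{Swap Median} and \textsc{Swap Closest}\\
are \NP-complete for Three Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
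\maketitle

\begin{abstract}
A swap exchanges two entries of a permutation, and the swap (or Cayley)
distance counts the swaps needed to pass from one permutation to another.
\textsc{Swap Median} and \textsc{Swap Closest} seek a consensus whose total
distance, respectively largest distance, to the inputs is as small as possible.
Cunha, Nascimento and Mary proved that both are \NP-complete for three inputs:
the first even if two inputs differ by disjoint swaps, and the second even if
one only asks whether the trivial lower bound is reached. We give a short
elementary proof of these results. The only property of permutations that it
uses is that a swap splits one cycle or merges two, and the reductions start
directly from \textsc{3-Sat} and \textsc{Independent Set}.

The reduction for the median turns a graph with $m$ edges and independence
number $\alpha$ into an instance of value exactly $31m-2\alpha$. As a
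by-product, both problems are \APX-hard, which answers a question of the same
authors.
\end{abstract}

\section{Introduction}

In comparative genomics, the order of the genes on a chromosome is often
recorded as a permutation, and two genomes are compared by counting the
rearrangements that separate them~\cite{fertin}. When a rearrangement is an
exchange of two genes, this count is the swap distance, also called the Cayley
distance. To summarize several genomes, one looks for a permutation near all of
them. Minimizing the sum of the distances gives the \textsc{Median} problem,
and minimizing the largest distance gives the \textsc{Closest} problem.

Three inputs are enough to make the median \NP-hard for
reversals~\cite{caprara}, for double-cut-and-join (DCJ)
operations~\cite{tannier}, for block transpositions~\cite{bader} and for
Kendall's tau distance~\cite{madarasi,peters}. For swaps, the hardness results
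of Popov~\cite{popov} and Bachmaier et al.~\cite{bachmaier} need arbitrarily
many inputs, and Cunha, Sau and Souza~\cite{css} recorded the median of three
permutations as an open case. Cunha, Nascimento and Mary~\cite{cnm} then
settled both problems for three inputs, and theirs is the only proof we know
of. For the median, it combines the Cohn--Lempel rank formula over
$\mathrm{GF}(2)$~\cite{cohn}, Colbourn's theorem on completing Latin
squares~\cite{colbourn} and sorting networks. For the closest problem, it
combines the description of geodesics by noncrossing
partitions~\cite{biane,brady}, independent sets in subdivided graphs, an
intermediate problem on geodesics and three padding blocks.

\paragraph*{Our contributions.}
We reprove the two \NP-completeness theorems of~\cite{cnm}, with all their
restrictions on the instances.

\begin{itemize}
\item \emph{\textsc{Swap Closest} (Section~\ref{sec:closest}).} Deciding
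whether the optimum equals half of the largest pairwise distance is
\NP-complete, even if that distance is even and is attained by two pairs. The
instance is read off a formula: one input is the identity, one has a cycle per
variable, and one has a cycle per clause.

\item \emph{\textsc{Swap Median} (Section~\ref{sec:median}).} The problem is
\NP-complete, even if two inputs differ by disjoint swaps. An exchange argument
with at most two swaps replaces the rank computation. Joining a digraph to its
mirror image replaces both the Latin squares and the sorting networks.

\item \emph{Inapproximability (Section~\ref{sec:apx}).} The reduction for the
median has linear size and determines the optimum exactly. We deduce that both
problems are \APX-hard, which was left open in~\cite{cnm}. This section is not
needed for the two results above.
\end{itemize}

Several ideas are borrowed. From~\cite{cnm} we keep the use of crossing pairs
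in red and blue cycles to express conflicts, and the plan of making two
triangle inequalities tight. The statement of Lemma~\ref{lem:cube} and its
application to transition systems are also from~\cite{cnm}. Encoding a binary
choice at each vertex by two of the inputs goes back to the reductions for
reversal and DCJ medians~\cite{caprara,tannier}. Our proof of
Lemma~\ref{lem:cube} adapts to permutations the kind of local exchange used in
that literature, notably for the adequate subgraphs of Xu and
Sankoff~\cite{xu}.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:closest}
and~\ref{sec:median} contain the two reductions and can be read in either
order. Section~\ref{sec:apx} treats approximation, and
Section~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
\label{sec:prelim}

Permutations act on a set of $n$ points and are multiplied from right to left.
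We write $\iota$ for the identity and $c(\pi)$ for the number of cycles of
$\pi$, counting fixed points.

\paragraph*{Cycles and swaps.}
A \emph{swap} replaces $\pi$ by $(a\ b)\pi$ for two distinct points $a,b$. The
\emph{swap distance} $d(\pi,\sigma)$ is the length of a shortest sequence of
swaps leading from $\pi$ to $\sigma$. We rely on one textbook fact (see,
e.g.,~\cite{fertin}).

\begin{lemma}\label{lem:swap}
If $\pi$ has a cycle $(a\ X\ b\ Y)$, where $X$ and $Y$ are possibly empty lists
of points, then the swap $(a\ b)$ \emph{splits} it into $(a\ X)$ and $(b\ Y)$.
If $a$ and $b$ are in different cycles, the swap \emph{merges} them. The other
cycles do not change. Moreover,
$d(\pi,\sigma)=n-c(\sigma\pi^{-1})=n-c(\pi^{-1}\sigma)$.
\end{lemma}

Thus applying $(a\ b)$ to $\sigma$ lowers $d(\sigma,\pi)$ by one if $a$ and $b$
share a cycle of $\sigma\pi^{-1}$, and raises it by one otherwise. Also,
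$d(\lambda\pi,\lambda\sigma)=d(\pi,\sigma)$ for every permutation $\lambda$.
For a set $S$ of disjoint pairs of points, let $t_S$ be the product of the
corresponding transpositions. These commute, $t_S^{-1}=t_S$, and
$d(\iota,t_S)=|S|$.

\paragraph*{The two problems.}
For a triple $\Pi=(\pi_1,\pi_2,\pi_3)$ of permutations of the same points, put
$F(\sigma)=d(\sigma,\pi_1)+d(\sigma,\pi_2)+d(\sigma,\pi_3)$.

\problem{Swap Median}{A triple $\Pi$ and an integer $f$.}
{Does some permutation $\sigma$ have $F(\sigma)\le f$?}

\problem{Swap Closest}{A triple $\Pi$ and an integer $f$.}
{Is some permutation within distance $f$ of each of $\pi_1,\pi_2,\pi_3$?}

By Lemma~\ref{lem:swap}, a solution is checked by counting cycles, so both
problems are in \NP. Let $\med(\Pi)$ and $\clo(\Pi)$ be the least values of $f$
with a positive answer. By the triangle inequality, $\clo(\Pi)$ is at least
$\LBc(\Pi)=\lceil\frac12\max_{i,j}d(\pi_i,\pi_j)\rceil$.

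We reduce from two standard \NP-complete problems~\cite{gj}. The first is
\textsc{3-Sat} with three distinct variables in every clause. The second is
\textsc{Independent Set}: given a simple graph $G$ without isolated vertices
and an integer $a$, decide whether the independence number $\alpha(G)$ is at
least $a$.

\section{\NP-completeness of \textsc{Swap Closest}}
\label{sec:closest}

For a permutation $R$, let $I(R)$ be the set of permutations $\sigma$ with
$d(\iota,\sigma)+d(\sigma,R)=d(\iota,R)$. Two disjoint pairs of points
\emph{cross in $R$} if they lie in the same cycle of $R$ and alternate along
it. We need only the following easy part of the theory of~\cite{biane,brady}.

\begin{lemma}\label{lem:geodesic}
\textup{(i)} If $\sigma\in I(R)$, then each cycle of $\sigma$ lies within a
cycle of $R$.

\textup{(ii)} Let $S$ be a set of disjoint pairs, each within a cycle of $R$.
Then $t_S\in I(R)$ if and only if no two pairs of $S$ cross in $R$.
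\end{lemma}

\begin{proof}
(i) Some sequence of $n-c(R)$ swaps leads from $R$ through $\sigma$ to $\iota$.
It gains $n-c(R)$ cycles, so every swap in it is a split.

(ii) The condition $t_S\in I(R)$ says that $c(t_SR)=c(R)+|S|$. Equivalently,
when the swaps of $S$ are applied to $R$ in an order of our choice, all of them
are splits. If two pairs cross, start with these two. The first swap separates
the points of the second, which is then a merge. If no two pairs cross, then
after the first split each remaining pair still lies within a cycle. No
crossing appears, since a split keeps the cyclic order, and we conclude by
induction.
\end{proof}

In the classical reduction from satisfiability to independent set, two
occurrences of literals are in conflict if they are complementary or belong to
the same clause. We realize each kind of conflict by crossings in one
permutation.

\begin{construction}\label{con:sat}
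Let $\varphi$ be a CNF formula in which no clause contains a variable twice.
For each occurrence $o$ of a literal take two points $o,o'$, and identify the
occurrence with the pair $\{o,o'\}$. A variable with positive occurrences
$x_1,\dots,x_r$ and negative occurrences $y_1,\dots,y_s$ gives the \emph{red}
cycle
\[
(x_1\ \cdots\ x_r\ \ y_1\ \cdots\ y_s\ \ x_r'\ \cdots\ x_1'\ \ y_s'\ \cdots\ y_1').
\]
A clause with occurrences $o_1,\dots,o_\ell$ gives the \emph{blue} cycle
$(o_1\ \cdots\ o_\ell\ \ o_1'\ \cdots\ o_\ell')$. Let $R$ be the product of the
red cycles and $B$ the product of the blue cycles.
\end{construction}

\begin{example}
Number the occurrences in $(x\vee y)\wedge(\neg x\vee y)\wedge(\neg y)$ from
left to right. Then
\[
R=(1\ 3\ 1'\ 3')(2\ 4\ 5\ 4'\ 2'\ 5'),\qquad
B=(1\ 2\ 1'\ 2')(3\ 4\ 3'\ 4')(5\ 5').
\]
The permutation $(2\ 2')(4\ 4')\in I(R)\cap I(B)$ records that setting $y$ to
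true satisfies the first two clauses.
\end{example}

\begin{lemma}\label{lem:sat}
The maximum of $d(\iota,\sigma)$ over $\sigma\in I(R)\cap I(B)$ equals the
maximum number of clauses of $\varphi$ that one assignment can satisfy.
\end{lemma}

\begin{proof}
A red and a blue cycle are either disjoint or meet in a single pair $\{o,o'\}$.
By Lemma~\ref{lem:geodesic}(i), every member of $I(R)\cap I(B)$ is therefore
$t_S$ for a set $S$ of occurrences. Two occurrences cross in $R$ exactly when
they are complementary, and they cross in $B$ exactly when they are in the same
clause. By Lemma~\ref{lem:geodesic}(ii), $t_S\in I(R)\cap I(B)$ if and only if
the occurrences in $S$ can be made true together and lie in distinct clauses.
Finally, $d(\iota,t_S)=|S|$.
\end{proof}

\begin{theorem}[\cite{cnm}]\label{thm:closest}
For three permutations, \textsc{Swap Closest} is \NP-complete. So is deciding
whether $\clo(\Pi)=\LBc(\Pi)$, even if the largest distance between the inputs
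is even and is attained by two of the three pairs.
\end{theorem}

\begin{proof}
Take an instance of \textsc{3-Sat}, counting only the variables that occur in
it. Add clauses on three new variables until there are at least as many
variables as clauses, and then repeat a clause until both numbers have the same
value $q$. Finally add $3q$ one-literal clauses, each on a new variable. None
of this affects satisfiability. The resulting formula $\varphi$ has $4q$
variables, $4q$ clauses and $6q$ occurrences.

Let $\Pi=(\iota,R,B)$ be given by Construction~\ref{con:sat}. There are $12q$
points, $c(R)=c(B)=4q$, and $R$ agrees with $B$ on the $6q$ points of the
one-literal clauses. Hence
\[
d(\iota,R)=d(\iota,B)=8q,\qquad d(R,B)\le 6q,\qquad \LBc(\Pi)=4q .
\]
By the triangle inequality, $\sigma$ is within distance $4q$ of all three
inputs if and only if $d(\iota,\sigma)=4q$ and $\sigma\in I(R)\cap I(B)$. By
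Lemma~\ref{lem:sat}, such a $\sigma$ exists if and only if all $4q$ clauses of
$\varphi$ can be satisfied.
\end{proof}

\section{\NP-completeness of \textsc{Swap Median}}
\label{sec:median}

We first show that two inputs differing by disjoint swaps reduce the search for
a median to one binary choice per swap. We then use these choices to pack
cycles in a digraph.

\subsection{An exchange argument}

\begin{lemma}\label{lem:cube}
If $\pi_2=\pi_1t_T$ for a set $T$ of disjoint pairs, then some optimal median
has the form $\pi_1t_S$ with $S\subseteq T$.
\end{lemma}

\begin{proof}
Multiplying the inputs by $\pi_1^{-1}$ on the left, we may assume that
$\pi_1=\iota$ and $\pi_2=t_T$. Among the optimal medians, let $\sigma$ be
nearest to $\iota$. It is enough to show that $\sigma(K)=K$ for the point set
$K$ of every cycle of $\pi_2$. Note that $|K|\le2$.

Suppose that $\sigma(K)\ne K$. As long as some $a\in K$ has
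$b=\sigma(a)\notin K$, apply the swap $(a\ b)$ to $\sigma$. This splits off $a$
as a fixed point and keeps the existing fixed points. So we perform one or two
swaps, and each lowers the distance to $\iota$.

The last swap $(a\ b)$ also lowers the distance to $\pi_2$. Indeed, after it
$\sigma\pi_2^{-1}$ preserves $K$, so $a$ and $b$ are in different cycles of
$\sigma\pi_2^{-1}$, and undoing the swap would raise that distance. Hence the
last swap changes $F$ by at most $-1-1+1=-1$. The earlier swap, if there is
one, changes $F$ by at most $-1+1+1=1$. We have reached an optimal median
nearer to $\iota$, a contradiction.
\end{proof}

Call a digraph \emph{$2$-regular} if all its in-degrees and out-degrees are
two; loops are allowed. A \emph{transition system} of such a digraph $D$ is a
permutation $\sigma$ of its arcs such that $\sigma(a)$ starts where $a$ ends,
for every arc $a$. It amounts to choosing, at every vertex, one of the two
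bijections from the entering arcs to the leaving arcs. Its cycles are
arc-disjoint closed trails of $D$. Let $\mu(D)$ be the maximum of $c(\sigma)$
over all transition systems.

\begin{lemma}\label{lem:transition}
Let $D$ be a $2$-regular digraph with $k$ vertices, and let $\pi_1,\pi_2$ be
transition systems that make opposite choices at every vertex. Then $\pi_1$ and
$\pi_2$ differ by disjoint swaps, and $\med(\pi_1,\pi_2,\iota)=3k-\mu(D)$.
\end{lemma}

\begin{proof}
Let $T$ contain, for each vertex, the pair of arcs entering it. Then
$\pi_2=\pi_1t_T$, and the transition systems are exactly the permutations
$\sigma=\pi_1t_S$ with $S\subseteq T$. As there are $2k$ arcs, each of them has
$F(\sigma)=|S|+(k-|S|)+(2k-c(\sigma))$. Now apply Lemma~\ref{lem:cube}.
\end{proof}

\subsection{The reduction}

Let $\nu(H)$ be the maximum number of vertex-disjoint directed cycles in a
digraph $H$. The reduction has two steps, $G\mapsto H\mapsto D$, which turn
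$\alpha(G)$ into $\nu(H)$ and $\nu(H)$ into $\mu(D)$.

\paragraph*{Step 1: from independent sets to disjoint cycles.}
This step uses the same count as Poljak's subdivision identity~\cite{poljak}.

\begin{construction}\label{con:H}
Let $G$ be a simple graph with $m$ edges and no isolated vertex. The vertices
of $H$ are the edges $e$ of $G$ and the pairs $(v,e)$ in which $v$ is an end of
$e$. Join $e$ and $(v,e)$ by an arc in each direction. For each vertex $v$ of
$G$, add a directed cycle $C_v$ through the pairs $(v,e)$, in any order (a loop
if $v$ has degree one). Then $H$ is $2$-regular and has $3m$ vertices.
\end{construction}

\begin{lemma}\label{lem:H}
$\nu(H)=m+\alpha(G)$.
\end{lemma}

\begin{proof}
Given an independent set $X$, take $C_v$ for each $v\in X$. For each edge $e$,
choose an end $v\notin X$ and take the $2$-cycle on $e$ and $(v,e)$. These
$|X|+m$ cycles are disjoint.

Conversely, given a family of disjoint cycles, let $X$ be the set of vertices
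$v$ for which $C_v$ is in the family, and let $b$ be the number of edges with
both ends in $X$. Every other cycle of the family visits some $e\in E(G)$. This
$e$ is not one of those $b$ edges, whose neighbours in $H$ are already used. So
the family has at most $|X|+m-b$ cycles. Deleting from $X$ one end of each of
the $b$ edges shows that $|X|-b\le\alpha(G)$.
\end{proof}

\paragraph*{Step 2: adding a mirror image.}
A transition system has to use every arc, while a family of disjoint cycles
leaves some arcs over. We let each leftover path close up with its own
reflection, so that these paths contribute a fixed number of cycles.

\begin{construction}\label{con:D}
Let $H$ be a $2$-regular digraph with $h$ vertices. The \emph{upper half} of
$D$ has two vertices $z^-,z^+$ and an arc $z^-\to z^+$ for each vertex $z$ of
$H$, and an arc $y^+\to z^-$ for each arc $y\to z$ of $H$. The \emph{lower
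half} is a reversed copy: it has a vertex $\bar x$ for each upper vertex $x$,
and an arc $\bar a=(\bar y\to\bar x)$ for each upper arc $a=(x\to y)$. For each
vertex $z$ of $H$, add a \emph{down arc} $z^-\to\overline{z^-}$ and an \emph{up
arc} $\overline{z^+}\to z^+$, and put $\bar a=a$ for these arcs. Then $D$ is
$2$-regular and has $4h$ vertices (Figure~\ref{fig:mirror}).
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  vx/.style={circle,draw,inner sep=0pt,minimum size=23pt,font=\small}]
  \node[vx] (a) at (0,1.7) {$z^-$};
  \node[vx] (b) at (2.6,1.7) {$z^+$};
  \node[vx] (c) at (0,0) {$\overline{z^-}$};
  \node[vx] (e) at (2.6,0) {$\overline{z^+}$};
  \draw[->,thick] (a)--(b);
  \draw[->,thick] (e)--(c);
  \draw[->,dashed] (a)--node[left,font=\small]{down}(c);
  \draw[->,dashed] (e)--node[right,font=\small]{up}(b);
  \draw[->] (-1.5,2.05)--(a);  \draw[->] (-1.5,1.35)--(a);
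  \draw[->] (b)--(4.1,2.05);   \draw[->] (b)--(4.1,1.35);
  \draw[->] (c)--(-1.5,0.35);  \draw[->] (c)--(-1.5,-0.35);
  \draw[->] (4.1,0.35)--(e);   \draw[->] (4.1,-0.35)--(e);
\end{tikzpicture}
\caption{The four vertices of $D$ that stand for a vertex $z$ of $H$.}
\label{fig:mirror}
\end{figure}

An arc $a$ enters (leaves) an upper vertex $x$ exactly when $\bar a$ leaves
(enters) $\bar x$. Hence any choices at the upper vertices extend to a
transition system by the rule
\begin{equation}\label{eq:mirror}
\sigma(a)=b\ \text{ at }x\quad\Longrightarrow\quad
\sigma(\bar b)=\bar a\ \text{ at }\bar x .
\end{equation}
We call such a transition system \emph{symmetric}.

\begin{lemma}\label{lem:D}
$\mu(D)=h+2\nu(H)$, and a symmetric transition system attains this value.
\end{lemma}

\begin{proof}
In any transition system, at most $h$ cycles contain a down arc, and every
other cycle stays within one half. The cycles within the upper half give
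vertex-disjoint cycles of $H$, because each arc $z^-\to z^+$ is used only once.
So there are at most $\nu(H)$ of them, and the same holds in the lower half.

Conversely, take $\nu(H)$ disjoint cycles of $H$ and lift them to the upper
half. At each vertex of a lifted cycle make the choice that follows the cycle,
choose arbitrarily at the other upper vertices, and extend
by~\eqref{eq:mirror}. The lifted cycles and their reflections are $2\nu(H)$
cycles of the resulting system $\sigma$. Now follow $\sigma$ from an up arc
$u$. The trail must return to the lower half, so it begins $u,a_1,\dots,a_j,w$,
where the $a_i$ are upper arcs and $w$ is a down arc. By~\eqref{eq:mirror}, it
continues with $\bar a_j,\dots,\bar a_1$ and then returns to $u$. Thus the $h$
up arcs lie in $h$ further cycles, all distinct.
\end{proof}

\begin{theorem}[\cite{cnm}]\label{thm:median}
For three permutations, \textsc{Swap Median} is \NP-complete, even if
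$\pi_1^{-1}\pi_2$ is a product of disjoint transpositions.
\end{theorem}

\begin{proof}
Let $(G,a)$ be an instance of \textsc{Independent Set} with $m$ edges. Build
$H$ and $D$ by Constructions~\ref{con:H} and~\ref{con:D}, and let
$\Pi=(\pi_1,\pi_2,\iota)$ be as in Lemma~\ref{lem:transition}. This takes
polynomial time, and $D$ has $12m$ vertices. Lemmas~\ref{lem:H} and~\ref{lem:D}
give $\mu(D)=5m+2\alpha(G)$, so by Lemma~\ref{lem:transition}
\begin{equation}\label{eq:value}
\med(\Pi)=31m-2\alpha(G).
\end{equation}
Therefore $\alpha(G)\ge a$ if and only if $\med(\Pi)\le31m-2a$.
\end{proof}

\section{Inapproximability}
\label{sec:apx}

Here we use the \APX-hardness of \textsc{Independent Set} on cubic graphs, in
its gap form~\cite{alimonti,berman}: there is an $\varepsilon>0$ such that, for
a cubic graph $G$ with $m$ edges and an integer $0\le a\le m$, it is \NP-hard
to tell $\alpha(G)\ge a$ from $\alpha(G)\le a-\varepsilon m$.

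\begin{theorem}\label{thm:apx}
For some $\delta>0$, it is \NP-hard to approximate either \textsc{Swap Median}
or \textsc{Swap Closest} within a factor $1+\delta$, even for three
permutations of which two differ by disjoint swaps.
\end{theorem}

\begin{proof}
By~\eqref{eq:value}, the median values in the two cases are separated by a
factor of at least $1+2\varepsilon/31$.

For \textsc{Swap Closest}, we choose the inputs in Theorem~\ref{thm:median} as
follows. Fix a symmetric transition system of $D$. Obtain $\pi_1$ by changing
its choice at every lower vertex, and $\pi_2$ by changing its choice at every
upper vertex. Any symmetric system then agrees with $\pi_1$ at exactly one of
$x$ and $\bar x$, for each upper vertex $x$. It is therefore at distance $6m$
from both $\pi_1$ and $\pi_2$.

Put $f=19m-2a$ and $p=f-6m>0$, and add $2p$ disjoint pairs of new points. Let
$\pi_1$ transpose the first $p$ pairs and $\pi_2$ the other $p$ pairs, each
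fixing the remaining new points. The third input is still the identity. Now
$\pi_1$ and $\pi_2$ differ by $12m+2p=2f$ disjoint swaps.

If $\alpha(G)\ge a$, extend the symmetric system of Lemma~\ref{lem:D} by fixing
the new points. Its distances to the inputs are $f$, $f$ and
$24m-\mu(D)=19m-2\alpha(G)\le f$. Hence $\clo\le f$.

If $\alpha(G)\le a-\varepsilon m$, take an optimal median as in
Lemma~\ref{lem:cube}. Its distances to $\pi_1$ and $\pi_2$ add up to $2f$. It
acts on the arcs of $D$ as a transition system, so its distance to $\iota$ is
at least $19m-2\alpha(G)\ge f+2\varepsilon m$. Since $f\le19m$, we get
\[
\clo\ \ge\ \tfrac13\,\med\ \ge\ f+\tfrac23\varepsilon m\ \ge\
\bigl(1+\tfrac{2\varepsilon}{57}\bigr)f .\qedhere
\]
\end{proof}

\begin{remark}
The maximization in Lemma~\ref{lem:sat} is the problem \textsc{Max Common
Geodesic Prefix} of~\cite{cnm}, shown there to be \NP-hard and \APX-hard when
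red and blue cycles have lengths at most $8$ and $4$. This also follows from
Lemma~\ref{lem:sat}, with lengths at most $6$ and $4$, because
\textsc{Max 2-Sat} is \APX-hard when each variable occurs at most three
times~\cite{berman}.
\end{remark}

\section{Conclusion and open problems}
\label{sec:conclusion}

Both theorems of Cunha, Nascimento and Mary follow from the way a single swap
acts on cycles. For \textsc{Swap Closest}, two crossing swaps cannot both be
splits, and this is enough to express satisfiability. For \textsc{Swap Median},
a swap towards two of the inputs pays for a swap towards only one, and this
confines a median to the transition systems of a digraph. Two of the questions
raised in~\cite{cnm} lie close to our arguments but are not answered by them.

\begin{enumerate}
\item \emph{The lower bound for the median.} How hard is it to decide whether
$\med(\Pi)$ equals half the sum of the three pairwise distances? This is
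polynomial when two inputs differ by disjoint swaps~\cite{cnm}, so a hardness
proof would need instances unlike those of Section~\ref{sec:median}.

\item \emph{Approximation ratios.} The best of the three inputs approximates
the median within $4/3$, and Theorem~\ref{thm:apx} excludes ratios close to
$1$ unless $\mathsf{P}=\mathsf{NP}$. Where does the threshold lie?
\end{enumerate}

\end{document}
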